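\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\R}{{\bf R}}
\newcommand{\eps}{\varepsilon}
\title{Every continuous graph may be approximated by relativistic strings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent Keywords: relativistic strings, extremal surfaces, weak completion,
convex integration

\medskip\noindent AMS classification: 35L65, 35Q75, 49Q05, 53C42

\section*{Abstract}

Brenier computed the closure of the global relativistic strings that are
graphs, obey d'Alembert's formula and are uniformly non degenerate. We remove
the last two assumptions, in every codimension. The limits of smooth strings,
and more generally of Lipschitz strings that conserve energy, are exactly the
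chains of subrelativistic sheets and straight world lines. When conservation of
energy is not imposed, the limits of bounded families are exactly the sums of
two Lipschitz maps of rank at most one, and unbounded families approximate
every continuous map, uniformly on the whole plane.

\section{Relativistic strings and their limits}

Let $d\ge1$ and let $X:\R^2\to\R^d$ be locally Lipschitz. Its graph
$(t,s,X(t,s))$, seen in Minkowski space with signature $(-,+,\dots,+)$, has
area element
$$
A=\sqrt{(1+|X_s|^2)(1-|X_t|^2)+(X_t\cdot X_s)^2}.
$$
We call $X$ a (global relativistic) {\em string} if the quantity under the root
has a positive lower bound on each bounded set, and the Nambu--Goto action
$\int A\,dt\,ds$ is stationary under compactly supported perturbations of $X$.
Stationarity means that, in the sense of distributions,
\begin{equation}\label{string}
\partial_t(BX_t-CX_s)-\partial_s(CX_t+DX_s)=0,
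\end{equation}
$$
B=\frac{1+|X_s|^2}{A},\qquad C=\frac{X_t\cdot X_s}{A},\qquad
D=\frac{1-|X_t|^2}{A}.
$$
As in \cite{Br}, we use the variables
$$
h=B,\qquad q=-C,\qquad Y=X_s,\qquad Z=CX_s-BX_t .
$$
The function $h\ge1$ is the energy density. A bound on $h$ amounts to a bound
on $|dX|$ and on $1/A$. We say that a string is {\em conservative} if
\begin{equation}\label{energy}
\partial_th+\partial_sq=0 .
\end{equation}
Strings of class $C^2$ are conservative (see \cite[Section 2]{Br}). Limits of
maps are understood to be locally uniform.

Brenier \cite{Br} asked for the limits of global strings. His Theorem 4.1 gives
the answer under two assumptions:
\begin{enumerate}
\item[(a)] the strings are given by d'Alembert's formula, and in particular are
conservative;
\item[(b)] their characteristic speeds $\mu<\lambda$ are such that
$\lambda-\alpha$ and $\alpha-\mu$ lie in $[\delta,1/\delta]$, for fixed
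constants $\alpha$ and $\delta>0$.
\end{enumerate}
The limits are then the ``subrelativistic'' strings, for which the relativistic
constraints hold as inequalities. Bellettini, Hoppe, Novaga and Orlandi
\cite{BHNO} proved an analogous result for closed strings, again given by
d'Alembert's formula; see also \cite{Ne,BNO}.

We determine the limits when either assumption is dropped, and when both are.
In the last case no restriction remains.

\begin{Theorem}\label{dense}
For all continuous maps $X:\R^2\to\R^d$ and $\eps:\R^2\to(0,\infty)$, there is
a string $X'$ such that $|X'-X|<\eps$ everywhere.
\end{Theorem}

The two intermediate cases are more rigid.

\smallskip\noindent
1) Without (a), but with a uniform bound on $h$, the limits are exactly the
maps $F+H$, where $F$ and $H$ are Lipschitz and $dF$, $dH$ have rank at most
one (Theorem \ref{bounded}). All Lipschitz maps are of this form if and only if
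$d\le2$.

\smallskip\noindent
2) Assumption (a) follows from the single scalar law (\ref{energy})
(Proposition \ref{dalembert}). With (a), and with no bound of any kind, the
limits are exactly the graphs made of parallel subrelativistic strips and
straight world lines (Theorem \ref{chains}). Each of them is a limit of
$C^\infty$ strings. In particular, this gives the closure of the set of all
smooth global strings.

\smallskip
We do not compute the closure of the non conservative strings with a prescribed
value of the bound on $h$. Theorem \ref{bounded} only gives a sufficient value,
whose order of growth is optimal when $d\ge2$.

\subsection*{Comparison with the Euclidean case}

Hirsch, Mooney and Tione \cite{HMT} proved that Lipschitz weak solutions of the
Euclidean minimal surface system in two variables are smooth, in any
codimension. They are therefore stationary under variations of the domain too,
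as conjectured by Lawson and Osserman \cite{LO}. Equation (\ref{energy})
expresses stationarity under variations of the variable $t$. Our results show
that the Lorentzian version of the conjecture fails already for $d=1$. Indeed,
Theorem \ref{bounded} yields non zero strings with compact support, and
Proposition \ref{dalembert} shows that they cannot be conservative. So the
augmented system of \cite{Br} holds for smooth solutions of (\ref{string}), but
not for all Lipschitz ones.

\section{The string equation as a differential inclusion}

Given $\mu<\lambda$, we consider the one-forms
$$
\theta^+=\frac{ds-\mu\,dt}{\lambda-\mu},\qquad
\theta^-=\frac{\lambda\,dt-ds}{\lambda-\mu},
$$
which are dual to the vectors $\partial_t+\lambda\partial_s$ and
$\partial_t+\mu\partial_s$. For $\Lambda\ge1$, let $K_d(\Lambda)$ be the
compact set of all pairs $(p\,\theta^+,r\,\theta^-)$ with $p,r\in\R^d$ and
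\begin{equation}\label{K}
\lambda^2+|p|^2=\mu^2+|r|^2=1,\qquad \lambda-\mu\ge 2/\Lambda .
\end{equation}
The choice $\lambda=-\mu=1$ shows that $(0,0)\in K_d(\Lambda)$.

\begin{Proposition}\label{inclusion}
A map $X$ is a string if and only if $X=F+H$, where $F$ and $H$ are locally
Lipschitz and, on each bounded set, $(dF,dH)\in K_d(\Lambda)$ a.e.\ for some
$\Lambda$. In that case
\begin{equation}\label{variables}
(h,q,Y,Z)=\frac{(2,\ \lambda+\mu,\ p-r,\ -p-r)}{\lambda-\mu}.
\end{equation}
\end{Proposition}

This form of the equation is known; see \cite[(2.6)]{PY}. To describe
conservative strings, we write the points of $\R\times\R^d$ as
$P=(P_1,P_\perp)$ and set, for $|\alpha|\le1$,
$$
\Delta^\pm_\alpha=\{P\;;\ |P|\le1,\ \pm(P_1-\alpha)\ge0\}.
$$

\begin{Definition}
An $\alpha$-sheet is a map $\Phi(t,u)=a(u)+b(t-u)$, where
$a,b:\R\to\R^{1+d}$ are Lipschitz, with $a'\in\Delta^+_\alpha$ and
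$b'\in\Delta^-_\alpha$ a.e. We say that it lies on $X$ if
$\Phi_\perp(t,u)=X(t,\Phi_1(t,u))$ for all $(t,u)\in\R^2$.
\end{Definition}

Both $a_1(u)-\alpha u$ and $b_1(t-u)-\alpha(t-u)$ are nondecreasing in $u$.
Hence the limits
$$
\sigma_\pm(\Phi)=\lim_{u\to\pm\infty}\big(\Phi_1(t,u)-\alpha t\big)
$$
exist in $[-\infty,+\infty]$ and do not depend on $t$. The open interval
$(\sigma_-,\sigma_+)$, which may be empty, is the {\em base} of $\Phi$. We call
a sheet {\em relativistic} if its base is $\R$, if $|a'|=|b'|=1$ a.e., and if
$a_1'(u)-b_1'(v)$ has a positive lower bound on each bounded set.

If $\Phi$ has base $\R$, we denote by $m_\Phi(t)$ the image under
$\Phi_1(t,\cdot)$ of the vector measure
\begin{equation}\label{measure}
(2,\ a_1'+b_1',\ a_\perp'-b_\perp',\ -a_\perp'-b_\perp')\,du,
\end{equation}
where $a'$ is evaluated at $u$ and $b'$ at $t-u$.

\begin{Proposition}\label{dalembert}
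Every conservative string has a relativistic sheet lying on it. Conversely,
every relativistic sheet lies on a unique map $X$, which is a conservative
string, and is smooth if $a$ and $b$ are. In both cases
$(h,q,Y,Z)(t,s)\,ds=m_\Phi(t)$ for a.e.\ $t$.
\end{Proposition}

We use the last formula to define $(h,q,Y,Z)(t,\cdot)$ for every $t$. The
representation itself is classical for smooth strings. For weak solutions it is
taken as a definition in \cite{Br}, and is derived in \cite{PY} from an
infinite family of entropy equalities. Here we only assume (\ref{energy}).

\subsection*{Proof of Proposition \ref{inclusion}}

The quadratic polynomial $c\mapsto c^2+|X_t+cX_s|^2-1$ has discriminant $4A^2$.
When this is positive, the polynomial equals $A(Bc^2+2Cc-D)$, and its roots
$\mu<\lambda$ satisfy
$$
\lambda-\mu=2/B,\qquad \lambda+\mu=-2C/B,\qquad \lambda\mu=-D/B .
$$
The vectors $p=X_t+\lambda X_s$ and $r=X_t+\mu X_s$ satisfy the equalities in
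(\ref{K}), and
$$
p\,\theta^++r\,\theta^-=dX,\qquad
p\,\theta^+-r\,\theta^-=(BX_t-CX_s)\,ds+(CX_t+DX_s)\,dt .
$$
So (\ref{variables}) holds, and (\ref{string}) says exactly that $p\,\theta^+$
and $r\,\theta^-$ are closed. If $X$ is a string, we take their primitives for
$F$ and $H$.

Conversely, let $X=F+H$ with
$(dF,dH)=(p\,\theta^+,r\,\theta^-)\in K_d(\Lambda)$. Then $X_t+\lambda X_s=p$
and $X_t+\mu X_s=r$, so $\lambda$ and $\mu$ are the roots of the polynomial
above. Thus $A\ge1/\Lambda$, and the same computation gives (\ref{string}).

\subsection*{Proof of Proposition \ref{dalembert}}

Since $2\theta^+=h\,ds+(1-q)\,dt$, equation (\ref{energy}) means that
$\theta^+=du$ for a locally Lipschitz function $u$. Then $\theta^-=dv$, with
$v=t-u$. As $u_s=h/2\ge1/2$, the map $(t,s)\mapsto(u,v)$ is a locally
bi-Lipschitz homeomorphism of $\R^2$. In the new variables,
$$
dF=p\,du,\qquad dH=r\,dv,\qquad ds=\lambda\,du+\mu\,dv .
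$$
Hence $F=a_\perp(u)$ and $H=b_\perp(v)$. By (\ref{K}), there are functions $l$
and $m$ of one variable such that $|\lambda|=l(u)$ and $|\mu|=m(v)$.

It remains to control the signs of $\lambda$ and $\mu$. Set
$$
w=s-\int_0^ul+\int_0^vm,\qquad\mbox{so that}\quad
w_u=\lambda-l\le0,\quad w_v=\mu+m\ge0 .
$$
Fix a bounded open rectangle $I\times J$, and $c>0$ such that
$\lambda-\mu\ge c$ on it. If $w_u\ne0$ then $\lambda=-l$, and if $w_v\ne0$ then
$\mu=m$. Therefore, a.e.\ in $I\times J$,
\begin{equation}\label{signs}
w_u\ne0\ \Rightarrow\ m(v)\ge l(u)+c,\qquad
w_v\ne0\ \Rightarrow\ l(u)\ge m(v)+c .
\end{equation}
We claim that one of the sets
$$
I'=\Big\{u\in I;\ \int_Jw_u\,dv<0\Big\},\qquad
J'=\Big\{v\in J;\ \int_Iw_v\,du>0\Big\}
$$
is negligible. Suppose not. Let $l^*$ and $m^*$ be the essential suprema of $l$
on $I'$ and of $m$ on $J'$. By symmetry we may assume $l^*\ge m^*$. The set
$I''=\{u\in I';\ l(u)>l^*-c\}$ has positive measure, and (\ref{signs}) gives
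$w_u=0$ a.e.\ in $I''\times J'$. The function
$$
g(v)=\int_{I''}w_u(u,v)\,du
$$
is continuous, because $w$ is locally Lipschitz and so $w_u(\cdot,v)$ depends
weak-* continuously on $v$. It vanishes a.e.\ in $J'$, hence on the support $S$
of the measure $1_{J'}\,dv$. On each component of $J\setminus S$, the function
$w$ does not depend on $v$, so $g$ is constant. Each such component has an
endpoint in $S$. Thus $g=0$ on $J$, which contradicts $I''\subset I'$.

By the claim, $w$ depends on one variable only in each rectangle. So
$\partial_u\partial_vs=0$ and $s=a_1(u)+b_1(v)$. Since $a_1'(u)>b_1'(v)$ for
a.e.\ $(u,v)$, there is $\alpha\in[-1,1]$ with $a_1'\ge\alpha\ge b_1'$ a.e.
This provides the relativistic sheet.

Conversely, for a relativistic sheet, $(t,s)=(u+v,a_1(u)+b_1(v))$ defines a
locally bi-Lipschitz homeomorphism of $\R^2$, which is a diffeomorphism if $a$
and $b$ are smooth. With $\lambda=a_1'(u)$ and $\mu=b_1'(v)$, we have
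$du=\theta^+$ and $dv=\theta^-$. Proposition \ref{inclusion} applies to
$F=a_\perp(u)$ and $H=b_\perp(v)$, and (\ref{energy}) holds since $\theta^+$ is
closed. The last assertion follows from (\ref{variables}), since
$ds=(\lambda-\mu)\,du$ at fixed $t$.

\section{Convex integration of the string equation}

We call a locally Lipschitz map $F:\R^2\to\R^d$ {\em piecewise straight} if
there is a locally finite family of disjoint open sets, covering almost all of
$\R^2$, each of which is mapped by $F$ into a straight line.

\begin{Proposition}\label{straight}
Let $F$ and $H$ be piecewise straight, and let $\eps:\R^2\to(0,\infty)$ be
continuous. There is a string $F'+H'$, decomposed as in Proposition
\ref{inclusion}, with $|F'-F|<\eps$ and $|H'-H|<\eps$. If $F$ and $H$ are
$L$-Lipschitz, it satisfies $h\le200(1+L)^2$. If they are constant outside a
compact set, so are $F'$ and $H'$.
\end{Proposition}

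We rely on the following form of Gromov's convex integration \cite{Gr}, due to
M\"uller and \v Sver\'ak \cite[Theorem 3.2]{MS}.

\medskip\noindent{\em
Let $K$ be a compact set of $2\times2$ matrices. Let $U_1,U_2,\dots$ be open
sets such that $U_i$ is contained in the rank-one convex hull $U_{i+1}^{rc}$,
and $\sup_{U_i}{\rm dist}(\cdot,K)\to0$. Let $\Omega\subset\R^2$ be bounded and
open, and let $w:\Omega\to\R^2$ be $C^1$ with $dw\in U_1$. Then, for each
continuous $\eta:\Omega\to(0,\infty)$, there is a Lipschitz map $w'$ with
$|w'-w|<\eta$ and $dw'\in K$ a.e.}

\medskip\noindent
We need only one property of $U^{rc}$: it contains every matrix obtained from
finitely many points of $U$ by repeatedly taking convex combinations of two
matrices whose difference has rank one. Convex integration was used in
\cite{MP} for the constraints of the Born--Infeld system, and in \cite{CVY} to
prove non uniqueness for a class of $2\times2$ hyperbolic systems.

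\begin{Lemma}\label{scalar}
Let $f$ and $k$ be real locally Lipschitz functions on a bounded open set
$\Omega$, with $|df|,|dk|\le L$, and let $\Lambda=200(1+L)^2$. There are
Lipschitz functions $f_1$ and $k_1$ on $\R^2$, vanishing outside $\Omega$ and
arbitrarily small in sup norm, such that
$(d(f+f_1),d(k+k_1))\in K_1(\Lambda)$ a.e.\ in $\Omega$.
\end{Lemma}

\subsection*{Proof of Lemma \ref{scalar}}

We identify a pair $(\xi,\zeta)$ of real one-forms with the matrix having these
rows. Let $N=(1+L)^2$ and
$$
U_1=\{(\xi,\zeta);\ |\xi|<1+L,\ |\zeta|<1+L\}.
$$
For $i\ge2$, let $U_i$ be the set of all $(p\,\theta^+,r\,\theta^-)$ such that
$-1<\mu<\lambda<1$, $\lambda-\mu>2/\Lambda$ and
$$
1-\frac2i<\frac{|p|}{\sqrt{1-\lambda^2}}<1,\qquad
1-\frac2i<\frac{|r|}{\sqrt{1-\mu^2}}<1 .
$$
These sets are open. Indeed, near such a matrix, the coefficients $\xi_s$ and
$\zeta_s$ of $ds$ do not vanish, and the parameters are the continuous
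functions
$$
\mu=-\xi_t/\xi_s,\quad \lambda=-\zeta_t/\zeta_s,\quad
p=(\lambda-\mu)\xi_s,\quad r=-(\lambda-\mu)\zeta_s .
$$
The points of $U_i$ are at distance $O(\Lambda/i)$ from $K_1(\Lambda)$. For
$i\ge2$, a point of $U_i$ is obtained, one row at a time, from four points
$(\pm p'\theta^+,\pm r'\theta^-)$ of $U_{i+1}$ with $p'>|p|$ and $r'>|r|$. So
$U_i\subset U_{i+1}^{rc}$.

Let us prove that $U_1\subset U_2^{rc}$. The entries and the determinant of
$M\in U_1$ are at most $N$ in absolute value. Choose $e\in\R^2$, of sup norm
one, such that the $dt$ column of $M$ is a multiple of $e$. Then $M$ is the
midpoint of the two matrices $M\pm5Ne\otimes ds$, whose difference has rank
one. Let $(\xi,\zeta)$ be one of them. It has the same determinant and the same
$dt$ column as $M$, and the sup norm of its $ds$ column lies in $[4N,6N]$.
Exchanging the rows while changing $s$ into $-s$ preserves $U_2$. So we may
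assume that this norm is attained in the second row. Then
$$
\zeta=y(ds-\lambda\,dt),\qquad \xi=x(ds-\lambda\,dt)+c\,dt,
$$
with $4N\le|y|\le6N$, $|x|\le6N$ and $|\lambda|\le1/4$. We also have
$|c|\le1/4$, since $|cy|=|\det M|$. Now
$\xi=(\frac12+c)\xi_++(\frac12-c)\xi_-$, where
$$
\xi_\pm=x_\pm(ds-\lambda\,dt)\pm\tfrac12\,dt,\qquad
x_\pm=x\pm48N(\tfrac12\mp c).
$$
Here $6N\le\pm x_\pm\le42N$. Hence the parameters of $(\xi_\pm,\zeta)$ satisfy
$$
\lambda-\mu=\frac1{2|x_\pm|}\in\Big[\frac1{84N},\frac1{12N}\Big],\qquad
|\mu|\le\frac13,\qquad |p|=\frac12,\qquad 0<|r|\le\frac12 .
$$
Both matrices $(\xi_\pm,\zeta)$ therefore belong to $U_2$, and their difference
has rank one. This proves the inclusion.

Given $\eps_0>0$, let $\eta=\eps_0\min(1,{\rm dist}(\cdot,\partial\Omega))$. By
mollification and a partition of unity, we find a smooth map $w$ on $\Omega$
with $|w-(f,k)|<\eta$ and $dw\in U_1$. Let $w'$ be given by the theorem quoted
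above, with $K=K_1(\Lambda)$. The map $(f_1,k_1)=w'-(f,k)$ has a bounded
gradient and is bounded by $2\eta$. So its extension by zero is Lipschitz.

\subsection*{Proof of Proposition \ref{straight}}

We intersect the two families of open sets with each other and with the open
squares of the unit grid. On each resulting set $\Omega$, we have
$$
F=F_0+f\,e,\qquad H=H_0+k\,e',
$$
with constant vectors $F_0,H_0$, constant unit vectors $e,e'$, and real
Lipschitz functions $f,k$. If $f$ and $k$ are both constant, we change nothing.
Otherwise we add $f_1e$ to $F$ and $k_1e'$ to $H$, where $f_1$ and $k_1$ are
given by Lemma \ref{scalar} and are smaller than $\inf_\Omega\eps$. If
$(\xi,\zeta)\in K_1(\Lambda)$, then $(e\,\xi,e'\zeta)\in K_d(\Lambda)$. Since
the family is locally finite, Proposition \ref{inclusion} applies to the new
pair, and all the assertions follow.

\subsection*{Proof of Theorem \ref{dense}}

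Since $\eps$ is arbitrary, Proposition \ref{straight} reduces the problem to
finding piecewise straight maps with $|F+H-X|\le3\eps$. We use polar
coordinates $(\rho,\vartheta)$ in the $(t,s)$ plane. We may assume that $\eps$
is a nonincreasing function of $\rho$ and, after a first approximation, that
$X$ is constant on a disc $\rho\le\rho_0$ with $\rho_0>0$. Choose radii
$\rho_0<\rho_1<\dots$, tending to infinity, such that
$$
|X(\rho,\vartheta)-X(\rho',\vartheta)|\le\eps_j:=\eps(\rho_{j+1})
\qquad\mbox{for }\rho,\rho'\in[\rho_j,\rho_{j+1}].
$$
On the central disc, set $F=X$ and $H=0$. Suppose that $F$ and $H$ are defined
for $\rho\le\rho_j$, that their traces $F_j$ and $H_j$ on $\rho=\rho_j$ are
piecewise affine in $\vartheta$, and that
\begin{equation}\label{induction}
|F_j+H_j-X(\rho_j,\cdot)|\le\eps_j .
\end{equation}
Across the next annulus, we wish to add $V=X(\rho_{j+1},\cdot)-F_j-H_j$ to
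$F+H$. We first turn $F_j$ and $H_j$ into staircases, and then let each of them
move along straight lines where it is flat.

Let $\ell=\pi/n$, with $n$ a large integer. Let $\varphi$ be the continuous
function equal to $2i\ell$ for $|\vartheta-2i\ell|\le2\ell/3$, $i\in{\bf Z}$,
and affine on the remaining intervals, which we call its ramps. Let
$\psi(\vartheta)=\varphi(\vartheta-\ell)+\ell$. The ramps of $\psi$ are at
distance $\ell/3$ from those of $\varphi$. So there is a continuous, piecewise
affine, $2\ell$-periodic function $\chi$, valued in $[0,1]$, equal to $0$ on
the ramps of $\varphi$ and to $1$ on the ramps of $\psi$. With
$\tau=2(\rho-\rho_j)/(\rho_{j+1}-\rho_j)$, we set
$$
F=F_j\big((1-\tau)\vartheta+\tau\varphi\big),\qquad
H=H_j\big((1-\tau)\vartheta+\tau\psi\big)
$$
for $0\le\tau\le1$, and
$$
F=F_j(\varphi)+(\tau-1)\chi V(\varphi),\qquad
H=H_j(\psi)+(\tau-1)(1-\chi)V(\psi)
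$$
for $1\le\tau\le2$. The functions $\chi V(\varphi)$ and $(1-\chi)V(\psi)$ are
continuous and piecewise affine. Hence $F$ and $H$ are Lipschitz on the
annulus, and their new traces are piecewise affine.

These maps are piecewise straight. For $\tau<1$, the argument of $F_j$ is
strictly increasing in $\vartheta$, so it meets the break points of $F_j$ on a
closed negligible set. For $\tau>1$, on a ramp of $\varphi$, the map $F$ is a
piecewise affine function of $\vartheta$ alone. Where $\varphi=2i\ell$, it
takes its values in $F_j(2i\ell)+\R\,V(2i\ell)$. The same arguments apply to
$H$.

As $n\to\infty$, the sum $F+H$ converges uniformly on the annulus to
$F_j+H_j+(\tau-1)_+V$. This is a convex combination of $F_j+H_j$ and
$X(\rho_{j+1},\cdot)$, so it is within $2\eps_j$ of $X$. We fix $n$ so that the
error in this convergence is at most $\eps_{j+1}$. Then $|F+H-X|\le3\eps$ on
the annulus, and (\ref{induction}) holds at rank $j+1$. The theorem follows by
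induction.

\section{Weak completion of bounded strings}

\begin{Theorem}\label{bounded}
A map $X:\R^2\to\R^d$ is the limit of a sequence of strings $X_n$ with
$\sup_n\|h_n\|_{L^\infty}<\infty$ if and only if
\begin{equation}\label{sum}
X=F+H,\qquad {\rm rank}\,dF\le1,\quad{\rm rank}\,dH\le1\quad\mbox{a.e.},
\end{equation}
for some Lipschitz maps $F$ and $H$. If these are $L$-Lipschitz, one can take
$h_n\le200(1+2L)^2$, with each $X_n$ constant outside a compact set.
\end{Theorem}

\subsection*{Comments on Theorem \ref{bounded}}

The proof approximates $F$ and $H$ separately. So $(Y_n,Z_n)$ converges to
$(F_s+H_s,H_s-F_s)$ in the space $C^0(\R;L^\infty_{weak^*})$ used in \cite{Br}.

The order $L^2$ cannot be improved when $d\ge2$. Indeed, by Proposition
\ref{inclusion}, the $2\times2$ minors of $dX_n$ are bounded by
$1/(\lambda-\mu)=h_n/2$. Minors are weak-* continuous. So approximating
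$X=(Lt,Ls,0,\dots,0)$ requires $\liminf\|h_n\|_{L^\infty}\ge2L^2$.

For $d\le2$, every Lipschitz map satisfies (\ref{sum}), as one sees by
separating its components. For $d\ge3$, the cone
$$
X=(t,\ s,\ \rho,\ 0,\dots,0),\qquad\rho=\sqrt{t^2+s^2},
$$
does not, and neither do its non zero multiples. Suppose that it does. The
matrix $\Pi=d(F^1,F^2)$ satisfies $\det\Pi=\det(I-\Pi)=0$, so it has trace one.
Hence
$$
(F^1,F^2)=(t/2+w_s,\ s/2-w_t),\qquad w_{tt}w_{ss}-w_{ts}^2=-1/4,
$$
for some $w\in C^{1,1}$. Since $dX$ has rank two, its range contains that of
$dF$, so that $dF^3=\rho_t\,dF^1+\rho_s\,dF^2$. Taking the exterior derivative
away from the origin gives $t^2w_{tt}+2ts\,w_{ts}+s^2w_{ss}=0$. Thus $w$ is
affine along rays, and $w-w(0)$ is homogeneous of degree one. Its Hessian
determinant then vanishes, a contradiction.

\subsection*{Proof}

Let $X_n\to X$ with $h_n\le\Lambda$. Write $X_n=F_n+H_n$ as in Proposition
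\ref{inclusion}, with $F_n(0)=0$. The maps $F_n$ and $H_n$ are uniformly
Lipschitz, so they converge along a subsequence. The $2\times2$ minors of
$dF_n$ and $dH_n$ vanish, and this passes to the limit by weak-* continuity. We
obtain (\ref{sum}).

For the converse, we use a theorem of Esmayli and Haj\l asz
\cite[Theorem 1.1 and Remark 1.2]{EH}, which develops an idea of Wenger and
Young \cite{WY}:

\medskip\noindent{\em
An $L$-Lipschitz map from a square to $\R^d$, whose derivative has rank at most
one a.e., can be written $\phi\circ\psi$, where $\psi$ is an $L$-Lipschitz map
into a metric tree ${\cal T}$ and $\phi:{\cal T}\to\R^d$ is $1$-Lipschitz.}

\medskip\noindent
This factorization was applied to the smoothing of such maps in \cite{GH}.

Fix $R,\eta>0$, and write $F=\phi\circ\psi$ on $[-R,R]^2$. Let ${\cal T}'$ be
the finite subtree spanned by a finite $\eta$-net of the image of $\psi$. The
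nearest point retraction $\varpi$ onto ${\cal T}'$ is $1$-Lipschitz. So is the
map $\pi$ of the plane defined by $\pi(x)=x$ for $|x|\le R$ and
$\pi(x)=(2R-|x|)_+\,x/|x|$ for $|x|\ge R$. We set
$\tilde\psi=\varpi\circ\psi\circ\pi$.

Divide ${\cal T}'$ into finitely many edges of length at most $\eta$. All but
countably many points of ${\cal T}'$ have a negligible preimage under
$\tilde\psi$. Inside each edge $[z_0,z_1]$, mark two such points, one in the
first quarter and one in the last. Define $\tilde\phi$ to be $\phi(z_0)$ before
the first mark, $\phi(z_1)$ after the second, and affine in between. Then
$\tilde\phi$ is $2$-Lipschitz and within $\eta$ of $\phi$ on ${\cal T}'$. It
maps each component of the complement of the marks into a line.

Therefore $\tilde F=\tilde\phi\circ\tilde\psi$ is piecewise straight,
$2L$-Lipschitz, constant for $|x|\ge2R$, and within $2\eta$ of $F$ for
$|x|\le R$. We define $\tilde H$ in the same way, and apply Proposition
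\ref{straight} to $(\tilde F,\tilde H)$ with $\eps=\eta$. Letting $R\to\infty$
and $\eta\to0$ completes the proof.

\section{Completion of smooth and of conservative strings}

Given a continuous map $X$ and $\alpha\in[-1,1]$, we set
$$
\Gamma_\sigma(t)=(\sigma+\alpha t,\ X(t,\sigma+\alpha t))\in\R^{1+d}.
$$
We say that $\sigma\in\R$ is a {\em ruling} if $\Gamma_\sigma$ is affine, with
speed at most one. The set of rulings is closed.

\begin{Definition}
A continuous map $X$ is a subrelativistic chain if, for some
$\alpha\in[-1,1]$, there is a (possibly empty) family of $\alpha$-sheets lying
on $X$, with non empty and pairwise disjoint bases, such that every real number
outside these bases is a ruling.
\end{Definition}

\begin{Theorem}\label{chains}
In $C^0(\R^2;\R^d)$, the set of all conservative strings and the set of all
$C^\infty$ strings have the same closure. It is the set of all subrelativistic
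chains.
\end{Theorem}

Under a local bound on the energy, only one sheet survives, and compactness
holds in the variables $(h,q,Y,Z)$.

\begin{Proposition}\label{finite}
Let $X_n$ be conservative strings such that
$\sup_n\int_{-R}^Rh_n(0,s)\,ds<\infty$ for each $R$. Along a subsequence, the
measures $(h_n,q_n,Y_n,Z_n)(t,s)\,ds$ converge against each function of
$C_c(\R)$, locally uniformly in $t$. The limits obtained in this way are
exactly the measures $m_\Phi(t)$, where $\Phi$ is a sheet with base $\R$.
\end{Proposition}

\subsection*{Comments on Theorem \ref{chains}}

In the notation of \cite{Br}, $a'=(v+\tau,\eta-\zeta)$ and
$b'=(v-\tau,-\eta-\zeta)$. The inequalities $|a'|,|b'|\le1$ are Brenier's
subrelativistic condition. His limits are single sheets with
$a_1'\ge\alpha+\delta$ and $b_1'\le\alpha-\delta$. Proposition \ref{finite} is
the direct extension of his theorem to $\delta=0$, where $h$ may concentrate.

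New limits appear when the energy is unbounded. Any map $X_0(s)+tX_1(s)$, with
$X_0$ and $X_1$ merely continuous and $|X_1|\le1$, is a chain with no sheet.
For another example, take $\alpha=0$ and
$$
a(u)=\tfrac12(\arctan u,\ g(\arctan u)),\qquad b(v)=\tfrac12(-\arctan v,\ 0),
$$
where $g$ is $1$-Lipschitz and $g(\pm\pi/2)=0$. This sheet moves inside the
strip $|s|<\pi/2$, and its extension by zero is a chain. Rescaled copies of it
can be placed in all the gaps of a Cantor set.

On the other hand, a chain that vanishes for $t\le t_0$ vanishes identically.
Indeed, for each sheet, $a_\perp(u)+b_\perp(v)=0$ on the half plane
$u+v\le t_0$, which forces $a_\perp$ and $b_\perp$ to be constant. So the
strings of Theorem \ref{dense} cannot in general be taken of class $C^2$.

\subsection*{Two properties of sheets}

The first property is the approximation by oscillations used in
\cite{Ne,Br,BHNO}.

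\begin{Lemma}\label{wiggle}
For every sheet, there are smooth relativistic sheets with $a_n\to a$ and
$b_n\to b$.
\end{Lemma}

Replacing $(a,b)$ by $(a(\kappa\,\cdot),b(\kappa\,\cdot))$, with $\kappa<1$
close to $1$, we may assume $|\alpha|<1$. The cap
$S=\{|P|=1,\ P_1>\alpha\}$ is connected, and its convex hull is dense in
$\Delta_\alpha^+$. So, on any bounded interval, $a$ is a uniform limit of
polygonal lines with velocities in $S$. We replace each jump of the velocity by
a fast smooth transition inside $S$, and keep the velocity constant outside the
interval. The resulting $a_n'$ stays in a compact subset of $S$. We treat $b$
in the same way, with the opposite cap. This proves the lemma.

\begin{Lemma}\label{ends}
Let $\Phi$ be an $\alpha$-sheet lying on a continuous map $X$. If
$\sigma_\pm(\Phi)$ is finite, it is a ruling, and
$\Phi(\cdot,u)\to\Gamma_{\sigma_\pm}$ as $u\to\pm\infty$.
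\end{Lemma}

Pointwise convergence follows from the continuity of $X$. As $\Phi$ is
$1$-Lipschitz in $t$, the convergence is locally uniform and the limit is
$1$-Lipschitz. Passing to the limit in the identity
$$
\Phi(t+k+l,u+k)+\Phi(t,u)=\Phi(t+k,u+k)+\Phi(t+l,u),\qquad k,l\in\R,
$$
shows that $\Gamma_{\sigma_\pm}$ is affine. This proves the lemma.

\subsection*{Proof of Theorem \ref{chains}: limits are chains}

Let $X_n\to X$ be conservative strings, and let $\Phi^n$ be $\alpha_n$-sheets
given by Proposition \ref{dalembert}. For each rational $\sigma$, define
$u_n(\sigma)$ by $\Phi^n_1(0,u_n(\sigma))=\sigma$. By Ascoli's theorem and a
diagonal extraction, we may assume that $\alpha_n\to\alpha$ and that
$$
\Phi^n(t,u_n(\sigma)+u)\to\Phi^\sigma(t,u)
$$
for each rational $\sigma$. Here $\Phi^\sigma$ is an $\alpha$-sheet lying on
$X$, with $\Phi_1^\sigma(0,0)=\sigma$. We may also assume that
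$u_n(\sigma')-u_n(\sigma)$ converges in $[0,+\infty]$ for all rationals
$\sigma<\sigma'$.

If this last limit is finite, $\Phi^\sigma$ and $\Phi^{\sigma'}$ differ by a
shift in $u$, and have the same base. If it is infinite, monotonicity gives
$\Phi^\sigma_1(0,u)\le\Phi^{\sigma'}_1(0,u')$ for all $u$ and $u'$, so the
bases are disjoint. We keep one sheet for each non empty base.

Let $\sigma_*$ lie outside these bases. For each rational $\sigma<\sigma_*$, we
have $\sigma_-(\Phi^\sigma)\le\sigma<\sigma_*$, and therefore
$\sigma\le\sigma_+(\Phi^\sigma)\le\sigma_*$. By Lemma \ref{ends}, $\sigma_*$ is
a limit of rulings, hence a ruling. So $X$ is a chain.

\subsection*{Proof of Theorem \ref{chains}: chains are limits}

Let $X$ be a chain, and let $E$ be the complement of its bases. The set $E$ is
closed, and the bases are the components of $\R\setminus E$. For $0<\kappa<1$,
the map $X(\kappa t,s)$ is a chain, with parameter $\kappa\alpha$, sheets
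$\Phi(\kappa t,\kappa u)$ and the same set $E$. So we may assume that
$|\alpha|<1$ and that $\Gamma_\sigma$ has speed less than one for all
$\sigma\in E$.

Fix $R,\eps>0$ and let $R'=2R+1$. It is enough to build one $\alpha$-sheet
$\Psi$, whose base contains $(-R',R')$, such that
\begin{equation}\label{goal}
|\Psi_\perp(t,u)-X(t,\Psi_1(t,u))|<\eps\qquad
\mbox{for }|t|\le R,\ u\in\R .
\end{equation}
Indeed, for $u_0$ large, we then have $\pm\Psi_1(t,\pm u_0)>R$ for $|t|\le R$.
By Lemma \ref{wiggle}, these inequalities, and (\ref{goal}) for $|u|\le u_0$,
also hold for some smooth relativistic sheet. The corresponding smooth string
is within $\eps$ of $X$ on $[-R,R]^2$.

We build $\Psi$ from its initial data. The $\alpha$-sheets are exactly the maps
\begin{equation}\label{data}
\Psi(t,u)=\gamma(u)+\int_{u-t}^u\beta,\qquad
\beta\in\Delta^-_\alpha,\quad\gamma'+\beta\in\Delta^+_\alpha\quad\mbox{a.e.},
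\end{equation}
with $\gamma$ Lipschitz and $\beta$ measurable. The correspondence is
$\gamma(u)=a(u)+b(-u)$ and $\beta(u)=b'(-u)$.

Let $\eta>0$. Divide $[-R',R']$ into finitely many closed intervals, so small
that $|\Gamma_\sigma-\Gamma_{\sigma'}|\le\eta$ on $[-R,R]$ whenever $\sigma$
and $\sigma'$ lie in the same one. In each interval that meets $E$, select the
first and the last point of $E$. Add to these the two points
$$
\sup\big(E\cap(-\infty,-R']\big),\qquad\inf\big(E\cap[R',+\infty)\big),
$$
which may be infinite and do not depend on $\eta$. We get points
$e_0<\dots<e_m$. For each $j\ge1$, either $(e_{j-1},e_j)$ is a base, or
$|\Gamma_{e_{j-1}}-\Gamma_{e_j}|\le\eta$ on $[-R,R]$. For finite $e_j$, we
write $\Gamma_{e_j}(t)=z_j+tw_j$. Then $|w_j|<1$, and the first component of
$w_j$ is $\alpha$.

We now place blocks of data $(\gamma,\beta)$ along the $u$ axis, in the order
of the corresponding points and intervals.
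\begin{itemize}
\item To each finite $e_j$ corresponds a constant block $(z_j,w_j)$, of length
$3R$.
\item To each base $(e_{j-1},e_j)$ corresponds a translate of the data of its
sheet, restricted to $[-N,N]$. By Lemma \ref{ends}, we can choose $N>2R$ such
that, at each finite end, the sheet is within $\eta$ of its limit for
$|t|\le R$ and $\pm u\ge N-2R$.
\end{itemize}
The first and the last blocks are not cut on their outer side.

Of two consecutive blocks, at least one is a constant block, say $(z_j,w_j)$.
Between them we insert a link, of length at least $3R$, on which $\beta=w_j$
and $\gamma$ interpolates affinely between the values at the adjacent ends. On
a link, $\gamma_1$ is nondecreasing, and $|\gamma'|\le1-|w_j|$ if the link is
long enough. So the constraints in (\ref{data}) hold everywhere. We obtain an
$\alpha$-sheet $\Psi$ with base $(e_0,e_m)$.

For $|t|\le R$, the value $\Psi(t,u)$ depends only on the data in the window
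$[u-R,u+R]$. If the window lies in one block, the left-hand side of
(\ref{goal}) is zero. Otherwise, the window lies in the union of a link, on
which $\beta=w_j$, and one adjacent block. On the window we then have
$|\gamma-z_j|\le\eta$. Moreover,
$$
\Big|\int_I(\beta-w_j)\Big|\le2\eta
$$
for each interval $I$ of length at most $R$ contained in both the window and
the block. For a constant block, this follows from the choice of the points
$e_j$. For the block of a sheet $\Phi$, it follows from the choice of $N$ and
from the identity $\int_{u'-t'}^{u'}\beta=\Phi(t',u')-\Phi(0,u')$. Hence
$$
|\Psi(t,u)-\Gamma_{e_j}(t)|\le3\eta\qquad\mbox{for }|t|\le R .
$$
The points $(t,\Gamma_{e_j}(t))$ lie in a compact part of the graph of $X$ that
does not depend on $\eta$. By uniform continuity, (\ref{goal}) holds when
$\eta$ is small. This ends the proof of Theorem \ref{chains}.

\subsection*{Proof of Proposition \ref{finite}}

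Adding constants to the $X_n$ and shifting $u$, we may assume that their sheets
satisfy $a_n(0)=b_n(0)=0$. Along a subsequence, $\alpha_n$, $a_n$ and $b_n$
converge, and define a sheet $\Phi$. By (\ref{measure}),
$\Phi_1^n(0,\cdot)$ takes the value $\pm R$ at
$u=\frac12\int_0^{\pm R}h_n(0,s)\,ds$. These numbers are bounded in $n$ for
each $R$, so $\Phi$ has base $\R$.

Consider now any relativistic sheets $\Phi^n$ with $a_n\to a$ and $b_n\to b$,
where the limit $\Phi$ has base $\R$. Let $g\in C_c(\R)$ and $T>0$. By
monotonicity in $u$, the functions $g(\Phi_1^n(t,u))$, for $|t|\le T$, vanish
outside a fixed bounded set. They converge uniformly to $g(\Phi_1(t,u))$. The
families $g(\Phi_1(t,\cdot))$ and $g(\Phi_1(t,t-\cdot))$, for $|t|\le T$, are
compact in $L^1(\R)$, while $a_n'\to a'$ and $b_n'\to b'$ weak-* in $L^\infty$.
Hence
$$
\int g\,dm_{\Phi^n}(t)\to\int g\,dm_\Phi(t)
$$
uniformly for $|t|\le T$. In particular, the energies are locally bounded. By
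Lemma \ref{wiggle}, every sheet with base $\R$ arises in this way. This proves
both assertions.

\end{document}
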